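\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\Ot}{\widetilde O}

\title{Plane-wave density-functional calculations for insulators and metals:\\
Electron density, energy and forces in nearly quadratic time and linear storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized scheme that computes the electron density, the energy and
the forces for a given Kohn-Sham potential in a plane-wave basis. For $N$
occupied states and $M$ plane waves it needs $O(NM)$ operations, up to
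logarithmic factors, and stores a fixed number of wave functions. Orbital
iterations need of order $N^2M$ operations per step and store at least $N$ wave
functions. The tolerance, the temperature and the gap enter our bounds only
through their logarithms, so that three-dimensional metals at zero temperature
are covered. The one spectral assumption is a bounded density of states at the
Fermi level. For every potential it holds outside a set of Fermi levels of small
measure.
\end{abstract}

\section*{SUMMARY}

\noindent{\em Keywords:}\quad density-functional theory, plane waves, separable
pseudopotentials, metals, density matrix, forces, computational complexity

\medskip\noindent{\em Nature of the physical problem}\\
Each self-consistency cycle of a Kohn-Sham calculation has to turn a potential
into a density, an energy and forces. When this is done through the orbitals,
the time grows with the third power of the number of atoms and the storage with
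the second. Truncating the density matrix in real space does not remove these
costs for a metal at low temperature, because that matrix decays slowly.

\medskip\noindent{\em Method of solution}\\
The density matrix is split into energy windows that shrink towards the Fermi
level. A narrow window needs a long polynomial filter but contains few states.
Its contribution is written exactly as a sum over random trial vectors, each
paired with a dual vector. The dual vectors come from a contracting iteration
and are computed independently of one another.

\medskip\noindent{\em Restrictions on the complexity of the problem}\\
The bounds refer to one self-consistency cycle, and the number of cycles is not
estimated. A macroscopic flat band pinned at the Fermi level is not covered by
the quadratic bound. The scheme may fail with a probability chosen by the user.
The results are asymptotic, with large constants and logarithmic factors. The
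scheme has not been implemented and no timings are claimed.

\bigskip\noindent{\bf LONG WRITE-UP}

\section{Introduction}

The size of the systems that can be treated with plane waves and
pseudopotentials is limited by the cost of handling the Kohn-Sham orbitals. The
package {\sf fhi96md} of Bockstedte, Kley, Neugebauer and Scheffler~\cite{BKNS}
was designed to keep both time and storage low. With $N$ occupied states and $M$
plane waves, one of its iterations spends $O(NM\ln M)$ operations on fast
Fourier transformations (FFTs) and of order $N^2M$ on ortho-normalization and
the non-local terms. It stores one or two copies of all $N$ orbitals. Later
eigensolvers~\cite{Kny,ZSTC} share this scaling. Spectrum slicing~\cite{SCS}
reduces the ortho-normalization, but applies a longer filter to every orbital.

Several methods avoid the orbitals. The polynomial expansion of the Fermi
operator~\cite{GC} needs little storage and quadratic time at a fixed
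temperature. Its degree grows like the inverse temperature, so it becomes cubic
when the level spacing of a metal has to be resolved. Its faster variants use
either the decay of the density matrix~\cite{BBR} or a localized basis at fixed
temperature~\cite{Ray}. Pole expansion with selected inversion~\cite{LLYCE}
reaches low temperatures with $O(M^2)$ operations per pole and $O(M^{4/3})$
storage in three dimensions. It needs a sparse Hamiltonian, which plane waves do
not give. Stochastic density-functional theory~\cite{BNR,CL} applies to plane
waves, but its error decreases only like the inverse square root of the effort.
Energy windows reduce the prefactor of that error~\cite{CBNR}.

The scheme described here obtains the density matrix to any tolerance with $N$
times a power of a logarithm applications of the Hamiltonian, and with $O(1)$
stored wave functions. Up to logarithms, a complete evaluation thus costs as
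much as the FFTs of one iteration of Ref.~\cite{BKNS}. To our knowledge this is
the first nearly quadratic bound for the high-precision density and forces of a
metal at zero temperature in a plane-wave basis. For sparse Hamiltonians in
three dimensions it matches the time of selected inversion, up to logarithms,
and lowers the storage from $M^{4/3}$ to $M$.

Two earlier works are closest. Baer and Head-Gordon~\cite{BHG} introduced the
telescoping sum of energy shells around the Fermi level, which they combined
with sparse tight-binding representations. Lin~\cite{Lin} observed that a narrow
spectral filter has low rank and can be recovered accurately from a few random
vectors. He obtained a smoothed density of states in $O(M^2)$ time and $O(M)$
storage, under an assumption on the distribution of the whole spectrum. We use
both ideas. The additional step is Lemma~\ref{lem:dual}, which recovers a window
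of any rank without storing or ortho-normalizing a basis for it. For this reason
we need no assumption on the clustering of levels away from the Fermi level.

Section~2 states the result and describes the treatment of one window.
Section~3 assembles the scheme and proves the result. Section~4 examines the
assumption on the density of states and gives a lower bound. The polynomial
approximations and the propagation of errors are collected in Appendix~A.

\section{The Kohn-Sham density matrix}

\subsection{Statement of the result}

\paragraph{The Hamiltonian}
We consider $H=K+V$ on $\mathbb C^M$. The kinetic energy $K$ is diagonal with
entries $0\le\kappa_1\le\dots\le\kappa_M$. The Hermitian operator $V$ contains
the local potential and the non-local pseudopotential. It is used only through
its action on vectors. The eigenvalues of $H$ are
$\epsilon_1\le\dots\le\epsilon_M$, and the number of electrons is $2N$ with an
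integer $1\le N<M$. Explicit spin and sets of equally weighted k-points are
included by taking direct sums. We write $\|\cdot\|$ for the Euclidean and
operator norms and $\|\cdot\|_1$ for the trace norm.

\paragraph{Occupation numbers}
For an electronic temperature $T>0$ the density matrix is
\begin{equation}
\rho=f_{\mu_f}(H),\qquad f_\mu(\epsilon)=\frac1{1+e^{(\epsilon-\mu)/\kT}},
\qquad \Tr\rho=N .
\end{equation}
The Fermi level $\mu_f$ is not given. We fix a tolerance $\delta$ and a failure
probability $p$, both in $(0,\frac12)$, and put $L=\ln(100M^2/\delta)$. The input
includes an energy $E_*$ with
\begin{equation}
E_*\ge\max\{\|V\|,\ \kappa_{N+1},\ L\,\kT\}.
\end{equation}
This energy need not grow with the cut-off. We set
\begin{equation}
t=\frac{\kT}{E_*},\qquad \Lambda=\ln\frac{M}{\delta\,p\,t}.
\end{equation}
Then $L=O(\Lambda)$. The symbol $\Ot$ hides powers of $\Lambda$.

\begin{lemma}\label{lem:fermi}
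Let $\bar\mu=\frac12(\epsilon_N+\epsilon_{N+1})$. Then
$|\mu_f-\bar\mu|\le\kT\ln M$. Consequently $f_{\mu_f}(\epsilon)$ is within
$\delta/(100M)$ of $1$ for $\epsilon\le\bar\mu-L\kT$, and within $\delta/(100M)$
of $0$ for $\epsilon\ge\bar\mu+L\kT$.
\end{lemma}

\begin{proof}
Let $f_i=f_{\mu_f}(\epsilon_i)$. Since $\sum_{i\le N}(1-f_i)=\sum_{i>N}f_i$, the
ratio $f_{N+1}/(1-f_N)$ lies in $[1/M,M]$. With $u=(\mu_f-\bar\mu)/\kT$ and
$g=(\epsilon_{N+1}-\epsilon_N)/(2\kT)$, it equals $(1+e^{g+u})/(1+e^{g-u})$. For
$u\ge0$ this is at least $e^u$, because $(e^g-1)(e^u-1)\ge0$. Hence $u\le\ln M$,
and by symmetry $-u\le\ln M$. The second statement follows from
$L-\ln M=\ln(100M/\delta)$.
\end{proof}

\paragraph{Density of states}
The scheme has one free parameter $r$, with $\Lambda\le r\le M$. It is the size
of a cluster of states at the Fermi level that will be diagonalized explicitly.
Let $\mu_0$ be any energy in $[\epsilon_N,\epsilon_{N+1}]$, and let $D\ge r$ be
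any number such that
\begin{equation}\label{eq:D}
\nu(\eta):=\#\{i:|\epsilon_i-\mu_0|<\eta\}\le\max\Big\{r,\ D\frac{\eta}{E_*}\Big\}
\qquad\text{for }\kT\le\eta\le45E_* .
\end{equation}
Such a $D$ always exists. A bounded density of states per atom at the Fermi
level corresponds to $D=O(N)$. Condition~\eqref{eq:D} allows degeneracies and
arbitrarily small gaps. The scheme does not need to know $\mu_0$ or $D$.

\begin{theorem}\label{thm:main}
With probability at least $1-p$, the scheme of Section~3 produces, one after the
other, $O(D\Lambda)$ pairs of vectors $(u_\beta,v_\beta)$ such that
\begin{equation}\label{eq:main}
\Big\|\rho-\sum_\beta u_\beta v_\beta^*\Big\|_1\le\delta .
\end{equation}
It uses $O(D\Lambda^5)$ applications of $V$ and
$O(D\Lambda^5M\ln M)+\Ot(r^3)$ further operations. It stores $O(1)$ vectors of
length $M$ and $\Ot(r^2+D/r)$ further numbers. A precision of $O(\Lambda)$ bits
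is sufficient. All implied constants are absolute.
\end{theorem}

For $D=O(N)$ and $r\approx N^{1/3}$ the further operations number $\Ot(NM)$ and
the storage is $O(M)+\Ot(N^{2/3})$. The theorem also covers zero temperature.
Let $E_g\le E_*$ be any positive lower bound on $\epsilon_{N+1}-\epsilon_N$ and
take $\kT=E_g/(2L)$. By Lemma~\ref{lem:fermi}, $\rho$ is then within
$\delta/100$ of the projector on the lowest $N$ states, and $\Lambda$ depends
only logarithmically on $E_g$.

\subsection{Treatment of one energy window}

\paragraph{Spectral transformation}
To remove the dependence on the cut-off we use a shifted inverse~\cite{ER},
\begin{equation}
B=1-45E_*(H+46E_*)^{-1}.
\end{equation}
Its eigenvalues are $x_i=x(\epsilon_i)$ with
$x(\epsilon)=(\epsilon+E_*)/(\epsilon+46E_*)$. The inverse map is
$\epsilon(x)=45E_*/(1-x)-46E_*$. From $|\epsilon_i-\kappa_i|\le E_*$ we get
$0\le B<1$, $\epsilon_{N+1}\le2E_*$ and $x_{N+1}\le\frac1{16}$. Moreover
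$\epsilon(\frac12)=44E_*$ and
\begin{equation}\label{eq:slope}
\epsilon'(x)\ge45E_*\ \text{ on }[0,1),\qquad
\epsilon'(x)\le180E_*\ \text{ on }[0,\tfrac12].
\end{equation}

\paragraph{Filters}
Let $\delta_0=e^{-C\Lambda}$ be the working accuracy, where $C$ is a large
absolute constant, and let $q=\sqrt{C\Lambda}$. We use the non-increasing steps
\begin{equation}\label{eq:step}
\theta_{a,\ell}(x)=
\begin{cases}
1,&x\le a-\ell/4,\\
\frac12\erfc\big(4q(x-a)/\ell\big),&|x-a|<\ell/4,\\
0,&x\ge a+\ell/4,
\end{cases}
\end{equation}
with $t/45\le\ell\le1$. By Appendix~A, the vector $\theta_{a,\ell}(B)v$ can be
computed with error $\delta_0\|v\|$ from $O(\Lambda^2/\ell)$ applications of $V$,
using $O(1)$ vectors.

\paragraph{Trial vectors}
Let $M'$ be the power of two with $M\le M'<2M$. Let
$h_1,\dots,h_{M'}\in\{\pm1\}^M$ be the rows of the Walsh-Hadamard matrix of
order $M'$, cut to their first $M$ entries, so that $\sum_ih_ih_i^*=M'$. Draw a
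diagonal matrix $\Sigma$ of independent random signs and $s$ independent uniform
indices $i_\alpha$. Define
\begin{equation}
\xi_\alpha=s^{-1/2}\,\Sigma h_{i_\alpha},\qquad
\Xi=(\xi_1,\dots,\xi_s),\qquad S=\Xi\,\Xi^* .
\end{equation}
Only the signs and the multiplicity of each index are stored. The operator $S$
is applied by two fast Walsh-Hadamard transformations, at a cost $O(M\ln M)$
that does not depend on $s$. The construction is due to Ailon and
Chazelle~\cite{AC}. The next lemma is a version of Tropp's analysis of
it~\cite{Tr1}, which we include for complex projectors.

\begin{lemma}\label{lem:embed}
Let $P$ be an orthogonal projector of rank at most $k$, where $k\ge\Lambda$. For
every constant $c$ there is a constant $c'$ such that $s\ge c'k\Lambda$ implies
\begin{equation}\label{eq:embed}
\|P(S-1)P\|\le\tfrac12
\end{equation}
with probability at least $1-e^{-c\Lambda}$.
\end{lemma}

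\begin{proof}
For fixed $i$ the vector $\zeta=\Sigma h_i$ has independent signs. We have
$\|P\zeta\|^2=\zeta^TR\zeta$, where $R$ is the entrywise real part of $P$. It
satisfies $0\le R\le1$ and $\Tr R\le k$. With a standard Gaussian vector $g$,
\[
\mathbb E\,e^{\zeta^TR\zeta/4}=\mathbb E\,e^{g^TR^{1/2}\zeta/\sqrt2}
\le\mathbb E\,e^{g^TRg/4}=\det(1-R/2)^{-1/2}\le e^{k/2}.
\]
Hence, except with probability $M'e^{-u}$, we have
$\|P\Sigma h_i\|^2\le b:=2k+4u$ for all $i$. Fix such a $\Sigma$. The matrices
$P\xi_\alpha\xi_\alpha^*P$ are independent and positive semidefinite, have norm
at most $b/s$, and their expectations add up to $P$. Under these conditions the
matrix Chernoff inequality~\cite[Theorem~1.1]{Tr2} bounds the probability that
\eqref{eq:embed} fails by $2k\,e^{-s/(10b)}$. Now take $u$ to be a large
multiple of $\Lambda$, so that $b=O(k)$.
\end{proof}

\paragraph{Dual vectors}
The usual stochastic estimate of an operator $A$ is
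$\sum_\alpha(A\xi_\alpha)\xi_\alpha^*$. If $A$ is supported in a window, the
noise can be removed by changing the second factor.

\begin{lemma}\label{lem:dual}
Assume \eqref{eq:embed}. Let $W$ be Hermitian with $\|W\|\le1$ and $W=WP$, and
put
\begin{equation}
Z=W(1-S)W,\qquad y_\alpha=(1-Z)^{-1}W\xi_\alpha .
\end{equation}
Then $\|Z\|\le\frac12$, and every $A$ with $AW=A$ satisfies
\begin{equation}\label{eq:dual}
A=\sum_{\alpha=1}^s(A\xi_\alpha)\,y_\alpha^* .
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from $Z=WP(1-S)PW$. Since $AW=A$,
\[
A(1-Z)=A-AW^2+AWSW=ASW .
\]
Thus $A=A\,\Xi\,\Xi^*W(1-Z)^{-1}$. This is \eqref{eq:dual}, because $Z$ is
Hermitian.
\end{proof}

Each dual vector is obtained by $O(\Lambda)$ steps of the iteration
\begin{equation}\label{eq:iter}
y\leftarrow W\xi_\alpha+W(1-S)Wy .
\end{equation}
This is a form of the frame iteration of Duffin and Schaeffer~\cite{DS}. The use
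of a random embedding to make an iteration well conditioned is familiar from
least-squares problems~\cite{RT}. Two features matter here. The operator $W$
need not be a projector, so a smooth filter will do. Also, the other trial
vectors enter \eqref{eq:iter} only through $S$, so no filtered vector has to be
kept once its pair has been used.

\paragraph{A window with few states}
When few states remain, we resolve them by a regularized filter
diagonalization~\cite{Neu}. Only $s\times s$ matrices are stored.

\begin{lemma}\label{lem:ritz}
Let $P$ be a spectral projector of $B$ for a subset of $[0,\frac12]$, and let
$W$ and $S$ be as in Lemma~\ref{lem:dual}. Let $0\le\chi\le1$ satisfy
$W\chi(B)=\chi(B)$. For $\lambda>0$ put
\[
X=W\Xi,\qquad Q=X(X^*X+\lambda^2)^{-1/2},\qquad \hat B=Q^*BQ .
\]
Then every $g:[0,\frac12]\to[0,1]$ with Lipschitz constant $\Gamma$ satisfies
\begin{equation}\label{eq:ritz}
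\big\|\chi(B)g(B)-\chi(B)\,Q\,g(\hat B)\,Q^*\big\|_1\le M(1+\Gamma)\lambda .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|Q\|\le1$ and $PQ=Q$, so $0\le\hat B\le\frac12$. Let $B\phi=x\phi$
with $\|\phi\|=1$ and $\chi(x)\ne0$. Then $W\phi=\phi=P\phi$. Put
$c=\Xi^*(PSP)^{-1}\phi$, where the inverse is taken on the range of $P$. Then
$Xc=\phi$, and $\|c\|^2=\phi^*(PSP)^{-1}\phi\le2$.

Since $1-QQ^*=\lambda^2(XX^*+\lambda^2)^{-1}$, we have
$\|(1-QQ^*)X\|\le\lambda/2$. The vector $e=(1-QQ^*)\phi$ therefore has norm at
most $\lambda$, and so has $(\hat B-x)Q^*\phi=-Q^*Be$. The spectral theorem gives
$\|(g(\hat B)-g(x))Q^*\phi\|\le\Gamma\lambda$. It follows that
\[
\|Qg(\hat B)Q^*\phi-g(x)\phi\|\le(1+\Gamma)\lambda .
\]
Summing over an eigenbasis of $B$ with the weights $\chi(x_i)$ proves
\eqref{eq:ritz}.
\end{proof}

The matrices $X^*X$ and $X^*BX$ are built one column at a time. If
$\hat B=\sum_\alpha b_\alpha z_\alpha z_\alpha^*$ is a spectral decomposition and
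$\psi_\alpha=Qz_\alpha$, then
\begin{equation}\label{eq:ritzpairs}
\chi(B)Qg(\hat B)Q^*=\sum_{\alpha=1}^s
\big(g(b_\alpha)\chi(B)\psi_\alpha\big)\,\psi_\alpha^* .
\end{equation}
Each $\psi_\alpha$ is generated when needed by one application of $\Xi$ and one
of $W$.

\section{The scheme}

\subsection{The structure of the scheme}

The scheme locates $x_N$ and $x_{N+1}$ by two simultaneous bisections. The
differences between successive steps of the first bisection form the telescoping
sum for $\rho$.

At level $j$ there are two closed intervals $I_j$ and $I_j'$, with centres $a_j$
and $a_j'$ and common length $\ell_j=\frac1{16}(\frac34)^j$. Initially
$I_0=I_0'=[0,\frac1{16}]$. We put $\ell_T=tL/45$, which is smaller than
$\ell_0$, and
\[
\theta_j^m=\theta_{a_j+m\ell_j,\,\ell_j},\qquad
\theta_j'=\theta_{a_j',\,\ell_j},\qquad
w_j^m=\theta_j^m-\theta_j^{-m},\qquad \theta^0_{-1}=\theta'_{-1}=0 .
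\]
Here $m$ is an index and not a power. For $m\ge1$ we have $0\le w_j^m\le1$ and
\begin{equation}\label{eq:supp}
w_j^m(x)=1\ \text{ for }|x-a_j|\le(m-\tfrac14)\ell_j,\qquad
w_j^m(x)=0\ \text{ for }|x-a_j|\ge(m+\tfrac14)\ell_j .
\end{equation}
The window of level $j$ is $W_j=w_j^6(B)$, and $P_j$ is the spectral projector
of $B$ for $|x-a_j|<6.25\,\ell_j$. To \emph{expand} an operator means to compute
its pairs \eqref{eq:dual} with $W=W_j$.

\paragraph{The loop over levels}
For $j=0,1,\dots$ the following steps are taken, with new random numbers at each
level.
\begin{enumerate}
\item Compute the mean $\hat n_j$ of $\zeta^*w_j^7(B)\zeta$ over
$O(\Lambda)$ vectors $\zeta$ of independent signs. Put $k_j=2\hat n_j+1+r$ and
draw $s_j=\lceil c'k_j\Lambda\rceil$ trial vectors.
\item Expand $(\theta_j^0-\theta_{j-1}^0)(B)$ and
$(\theta_j'-\theta_{j-1}')(B)$. Output the pairs of the first operator. Add the
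traces to those of the earlier levels, which gives approximations $c_j$ to
$\Tr\theta_j^0(B)$ and $c_j'$ to $\Tr\theta_j'(B)$.
\item Leave the loop in the first of the following cases that applies:
\[
\text{(i) }a_j'-a_j\ge3\ell_j,\qquad
\text{(ii) }k_j\le6r,\qquad
\text{(iii) }\ell_j<\tfrac43\ell_T .
\]
They mean that a gap has been found, that few states remain, and that the
thermal width has been reached.
\item If $c_j\ge N-\frac12$, obtain $I_{j+1}$ by removing the upper quarter of
$I_j$. Otherwise remove the lower quarter. Treat $I_j'$ in the same way, with
the test $c_j'\ge N+\frac12$.
\end{enumerate}

\paragraph{The last level}
Let $J$ be the last level. The pairs output so far represent $\theta_J^0(B)$. In
case (i), output the expansion of $(\theta_J^1-\theta_J^0)(B)$ and stop.

In the other two cases put $\chi=w_J^5$ and
\begin{equation}\label{eq:rhomu}
\rho_\mu=\theta_J^{-5}(B)+\chi(B)f_\mu(H).
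\end{equation}
Output the expansion of $(\theta_J^{-5}-\theta_J^0)(B)$. For a trial value of
$\mu$, the pairs for $\chi(B)f_\mu(H)$ are taken from \eqref{eq:dual} in case
(iii). In case (ii) they are taken from \eqref{eq:ritzpairs}, with
$g(x)=f_\mu(\epsilon(x))$ and $\lambda=10^{-4}\delta t/M$. Bisect
$\mu\in[-2E_*,3E_*]$ until the computed trace of $\rho_\mu$ is within $\delta/4$
of $N$. Output the pairs for this last value of $\mu$.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Random events}
By test (iii), $\ell_j\ge\ell_T$ at every level, so there are $O(\Lambda)$
levels. For a real positive semidefinite matrix, the mean over
$24\ln(2/p')$ or more sign vectors gives the trace with relative error at most
$\frac12$, except with probability $p'$~\cite[Theorem~1]{RA}. We apply this to
the real part of $w_j^7(B)$ and allow a numerical error $\frac12$ in $\hat n_j$.
Let $n_j$ be the number of eigenvalues with $|x_i-a_j|<7.25\,\ell_j$. By
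\eqref{eq:supp}, $\rank P_j\le\Tr w_j^7(B)\le n_j$, and therefore
\begin{equation}\label{eq:k}
\rank P_j+r\le k_j\le3n_j+2+r .
\end{equation}
Both $P_j$ and $k_j$ are fixed before the trial vectors are drawn, so
Lemma~\ref{lem:embed} applies conditionally. With suitable constants,
\eqref{eq:k} and \eqref{eq:embed} hold at all levels except with probability
$e^{-\Lambda}\le p$. We assume them from now on.

\paragraph{The intervals}
We show by induction that $x_N\in I_j$ and $x_{N+1}\in I_j'$, and that all
expansions are valid. Suppose that these inclusions hold at level $j$ and that
(i) fails. Then $-\ell_j\le a_j'-a_j<3\ell_j$, so that
\begin{equation}\label{eq:hull}
I_j\cup I_j'\subset[a_j-1.5\,\ell_j,\ a_j+3.5\,\ell_j].
\end{equation}
If there is a next level, then $|a_{j+1}-a_j|=\ell_j/8$. The interval in
\eqref{eq:hull} therefore lies within $\frac{29}{6}\ell_{j+1}<5\ell_{j+1}$ of
$a_{j+1}$. The two functions expanded at level $j+1$ vanish outside $I_j$ and
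$I_j'$ respectively. By \eqref{eq:supp} they satisfy $AW_{j+1}=A$. At level $0$
the same holds, since the functions vanish on $[0,1]\setminus I_0$. The
functions used at the last level vanish for $|x-a_J|\ge5.25\,\ell_J$ and also
satisfy this condition. The same inclusions show that
\begin{equation}\label{eq:near}
[x_N,x_{N+1}]\subset[a_j-5\ell_j,\ a_j+5\ell_j]\qquad\text{at every level.}
\end{equation}

By Appendix~A each computed expansion has a trace-norm error
$e^{O(\Lambda)}\delta_0$, where the constant in the exponent does not depend on
$C$. In case (ii), \eqref{eq:slope} gives $\Gamma\le45/t$, so the error
\eqref{eq:ritz} is below $\delta/100$. We choose $C$ so large that the errors
accumulated over all levels stay below $\delta/10$. This applies to the
representation of each $\theta_j^0(B)$, $\theta_j'(B)$, $\theta_J^1(B)$ and
$\rho_\mu$.

If $c_j\ge N-\frac12$, then $\Tr\theta_j^0(B)>N-1$. At least $N$ eigenvalues
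then lie below $a_j+\ell_j/4$, so $x_N$ is not in the upper quarter of $I_j$. If
$c_j<N-\frac12$, then $\Tr\theta_j^0(B)<N$. Fewer than $N$ eigenvalues then lie
at or below $a_j-\ell_j/4$, so $x_N$ is not in the lower quarter. The same
argument applies to $x_{N+1}$. This completes the induction.

\paragraph{Accuracy}
In case (i) we have $x_N\le a_J+\ell_J/2$ and $x_{N+1}\ge a_J+5\ell_J/2$. Hence
$\theta_J^1(B)$ is the projector on the lowest $N$ states. By \eqref{eq:slope},
$\epsilon_{N+1}-\epsilon_N\ge90E_*\ell_T=2L\kT$. Lemma~\ref{lem:fermi} gives
$\|\rho-\theta_J^1(B)\|_1\le\delta/100$, and \eqref{eq:main} follows.

In cases (ii) and (iii), \eqref{eq:hull} shows that $x(\bar\mu)$ lies within
$3.5\,\ell_J$ of $a_J$. For $|x_i-a_J|\le4.75\,\ell_J$ the eigenvalues of
$\rho_{\mu_f}$ and $\rho$ agree. All other states have
$|\epsilon_i-\bar\mu|\ge45E_*\ell_T=L\kT$. For those below $\bar\mu$ the
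eigenvalue of $\rho_{\mu_f}$ lies between $f_{\mu_f}(\epsilon_i)$ and $1$. For
those above, it lies between $0$ and $f_{\mu_f}(\epsilon_i)$.
Lemma~\ref{lem:fermi} therefore gives
\[
\|\rho_{\mu_f}-\rho\|_1\le\delta/100,\qquad \mu_f\in[-2E_*,3E_*].
\]

Every eigenvalue of $\rho_\mu$ is non-decreasing in $\mu$, and the eigenvectors
do not depend on $\mu$. Thus
\begin{equation}\label{eq:mono}
\|\rho_\mu-\rho_{\mu_f}\|_1=|\Tr\rho_\mu-\Tr\rho_{\mu_f}|
\le\frac{M|\mu-\mu_f|}{4\kT}.
\end{equation}
If the computed trace differs from $N$ by more than $\delta/4$, the difference
has the sign of $\mu-\mu_f$, since $\frac14>\frac1{10}+\frac1{100}$. The
bisection therefore keeps $\mu_f$ in its interval, and by \eqref{eq:mono} it
stops after $O(\Lambda)$ trials. For the accepted $\mu$, the equality in
\eqref{eq:mono} gives
$\|\rho_\mu-\rho_{\mu_f}\|_1\le(\frac14+\frac1{10}+\frac1{100})\delta$. The total
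error is at most $(\frac14+\frac2{10}+\frac2{100})\delta<\delta$.

\paragraph{Operation count}
The main point is that
\begin{equation}\label{eq:balance}
r\le k_j=O(D\ell_j)\qquad\text{for all }j\le J .
\end{equation}
Since $I_j\subset[0,\frac1{16}]$, the eigenvalues counted by $n_j$ are smaller
than $\frac12$. By \eqref{eq:near} they are within $13\ell_j$ of $x(\mu_0)$. By
\eqref{eq:slope} their energies satisfy
\[
|\epsilon_i-\mu_0|<\eta_j:=\min\{2340\,\ell_j,\ 45\}\,E_* .
\]
We have $\eta_j\ge\kT$ because $\ell_j\ge\ell_T$. Condition \eqref{eq:D} now
gives $n_j\le\max\{r,\,2340D\ell_j\}$.

For $j<J$ test (ii) fails, and \eqref{eq:k} implies $n_j>r$. Hence
$r<2340D\ell_j$. For $j=J\ge1$ it follows that $r=O(D\ell_J)$, since
$\ell_J=\frac34\ell_{J-1}$. For $J=0$ we use $r\le D=16D\ell_0$. Together with
\eqref{eq:k} this proves \eqref{eq:balance}.

Level $j$ thus has $s_j=O(D\ell_j\Lambda)$ trial vectors, and the sum over $j$
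is $O(D\Lambda)$. Each pair needs $O(\Lambda)$ filters, and each filter needs
$O(\Lambda^2/\ell_j)$ applications of $V$. The factor $\ell_j$ cancels, so every
level costs $O(D\Lambda^4)$ applications. The counting in step~1 costs less.

Each trial value of $\mu$ obeys the same bound. In case (ii) it needs $O(s_J)$
filters. In case (iii) we have $1/t=O(\Lambda/\ell_J)$, so by Appendix~A one
application of $\chi(B)f_\mu(H)$ needs $O(\Lambda^3/\ell_J)$ applications of
$V$. With $O(\Lambda)$ levels and $O(\Lambda)$ trials the total is
$O(D\Lambda^5)$. The remaining work is $O(M\ln M)$ per application of $V$,
together with $\Ot(r^3)$ for the small matrices in case (ii), where
$s_J=O(r\Lambda)$.

\paragraph{Storage}
The iteration \eqref{eq:iter}, the polynomial recursion and the application of
$B$ are nested, and each needs $O(1)$ vectors. The trial vectors of a level are
described by $O(M)$ numbers. The polynomials have $O(\Lambda^2/\ell_J)$
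coefficients, which is $\Ot(D/r)$ by \eqref{eq:balance}. The small matrices have
$\Ot(r^2)$ entries. The statement on the precision is proved in Appendix~A.
\qed

\subsection{Input and output}

We now specialize to the Hamiltonian of Ref.~\cite{BKNS}. We assume a fixed set
of separable pseudopotentials~\cite{KB}, a number $N_{\rm at}=O(N)$ of nuclei at
positions ${\bf R}_I$, and a Fourier mesh with $O(M)$ points.

\paragraph{Application of the potential}
The local part of $V$ takes two FFTs. For each species and each angular
momentum channel, the non-local part needs the sums
\begin{equation}\label{eq:nl}
\sum_{\bf G}e^{i{\bf G}\cdot{\bf R}_I}\,\Phi({\bf G}+{\bf k})\,c_{\bf G}
\qquad\text{for all }I,
\end{equation}
and the adjoint sums, where $\Phi$ is a tabulated form factor. Direct summation
would restore the cubic cost. We use the FFT for non-equispaced
points~\cite{DR,KKP}. It evaluates either set of sums, with an error $\delta_1$
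times the $\ell^1$ norm of the coefficients, in
$O(M\ln M+N_{\rm at}\ln^3(1/\delta_1))$ operations and $O(M+N_{\rm at})$ storage.
One application of $V$ at the required accuracy therefore costs
$O(M\ln M+N_{\rm at}\Lambda^3)$.

\paragraph{Density, energy and forces}
As soon as a pair $(u,v)$ is produced, we add
$2\,{\rm Re}\,[u({\bf r})\overline{v({\bf r})}]$ to the density. We also add
$2\,{\rm Re}\,v^*\mathcal Ou$ to the expectation value of each of the following
operators $\mathcal O$: the kinetic energy, the non-local pseudopotential, and
its $3N_{\rm at}$ derivatives with respect to the positions. For all nuclei
together this takes a fixed number of sums \eqref{eq:nl}, with
$({\bf G}+{\bf k})\Phi$ in place of $\Phi$ for the derivatives. The pair is then
discarded.

The remaining contributions to the energy and the forces are explicit
functionals of the density and the positions. They are evaluated once, from the
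expressions in Appendix~A of Ref.~\cite{BKNS}, in $\Ot(NM)$ operations. Since
$|\Tr A\mathcal O|\le\|A\|_1\|\mathcal O\|$, Theorem~\ref{thm:main} gives the
following.

\begin{corollary}\label{cor:pw}
Let $0<\gamma<\frac12$ and $r=\max\{\Lambda,N^\gamma\}$, and suppose that
\eqref{eq:D} holds with $D=\Ot(N)$. With probability at least $1-p$, the density,
the energy and all forces of one self-consistency cycle are obtained with
$\Ot(NM)$ operations and $O(M)+\Ot(N^{2\gamma}+N^{1-\gamma})$ storage. The
density has an $L^1$ error of at most $2\delta$. Each expectation value above has
an error of at most $2\delta\|\mathcal O\|$.
\end{corollary}

The factor $\|\mathcal O\|$ can be absorbed into $\delta$ at a logarithmic cost.

\section{Analytical test cases}

Let $N_0$ be the number of plane waves with kinetic energy at most $48E_*$. At
fixed $E_*$, cell shape and mean density, $N_0=O(N)$ for any cut-off. Since
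$\epsilon_i\ge\kappa_i-E_*$, at most $N_0$ eigenvalues lie below $47E_*$.

\paragraph{Arbitrary potentials}
The assumption $D=O(N)$ can fail only at exceptional Fermi levels. This is the
Hardy-Littlewood maximal inequality for the eigenvalue counting measure.

\begin{proposition}\label{prop:max}
For every $H$ and every $\Delta>0$, all $\mu_0\in[-E_*,2E_*]$ outside a set of
measure at most $\Delta$ satisfy $\nu(\eta)\le4N_0\eta/\Delta$ for
$0<\eta\le45E_*$. If $[\epsilon_N,\epsilon_{N+1}]$ contains such a point, then
\eqref{eq:D} holds at every temperature with $D=\max\{r,\,4N_0E_*/\Delta\}$.
\end{proposition}

\begin{proof}
The exceptional set is relatively open. Each of its points is the centre of an
open interval below $47E_*$ whose length is less than $\Delta/(2N_0)$ times the
number of eigenvalues in it. A compact subset is covered by finitely many of
these intervals. In a minimal such cover no point lies in more than two
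intervals. Their total length is therefore at most $\Delta$.
\end{proof}

The exceptional set is small in energy, but not necessarily in electron number.
If a flat band is pinned at the Fermi level, we can only guarantee
$D=\max\{r,N_0/t\}$.

\paragraph{Insulators}
If the gap is at least $E_g$, the choice $\mu_0=\bar\mu$ gives
$D=\max\{r,\,2N_0E_*/E_g\}$.

\paragraph{Metals}
Consider the electron gas in a cubic cell at the $\Gamma$ point. A ball of
radius $R$ contains $\frac{4\pi}3R^3+O(R^{21/16+o(1)})$ integer points~\cite{HB}.
With $R^3=O(N)$ this gives $\nu(\eta)=O(N\eta/E_*)+O(N^{0.44})$. For large $N$,
Corollary~\ref{cor:pw} applies with $\gamma=0.45$ at every filling, in spite of
the degenerate shells.

For a disordered metal, suppose that the ensemble average at a given $\mu_0$
obeys $\mathbb E\,\nu(\eta)\le D_0\eta/E_*$. Apply Markov's inequality to the
$O(\Lambda)$ values $\eta=45E_*2^{-i}\ge\kT$. This gives \eqref{eq:D} with
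$D=O(r+D_0\Lambda/p')$ for all but a fraction $p'$ of the samples, where $N$ is
the number of states below $\mu_0$.

\paragraph{A lower bound}
For schemes that use $V$ only through its action on vectors, the count $\Ot(N)$
is optimal up to logarithms. The proof uses the conditioning argument that is
standard for such bounds~\cite{BHSW}.

\begin{proposition}
Let $M\ge2N$ and $E_*=2\kappa_{2N}>0$. Suppose that a randomized scheme treats
every Hermitian $V$ with $\|V\|\le E_*$ and gap at least $E_*/2$. Suppose that,
with probability above $\frac12$, it returns all diagonal elements of the
zero-temperature density matrix to within $1/(10\sqrt N)$. Then it needs more
than $N/2$ applications of $V$ in the worst case.
\end{proposition}

\begin{proof}
Let $\Pi$ be a uniformly distributed projector of rank $N$ on the span of the
lowest $2N$ plane waves. Take $V=-K-\frac12E_*\Pi$ on this span and $V=0$ on its
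complement. Then $\|V\|\le E_*$, the gap is $E_*/2$, and the density matrix is
$\Pi$.

An application of $V$ reveals $\Pi v$ and $(1-\Pi)v$ for one vector $v$ of the
span. We may take $v$ non-zero and orthogonal to the vectors revealed earlier.
By unitary invariance, after $q_0\le N/2$ applications the unknown part of $\Pi$
is a uniform projector of rank $m=N-q_0$ on a known subspace of dimension
$2m\ge N$.

One of the $2N$ plane waves has weight at least $\frac12$ in this subspace. Its
diagonal element is a known number plus this weight times a ${\rm Beta}(m,m)$
variable, whose density is at most $2\sqrt{m/\pi}$. Any answer is therefore
correct with probability at most
$2\sqrt{N/\pi}\cdot4/(10\sqrt N)<\frac12$.
\end{proof}

\appendix
\section{List of estimates}

We allow every application of $V/E_*$ and every vector operation to have an
arbitrary error $\delta_1$, relative to the norms of its arguments. Each
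estimate below amplifies such errors by at most $e^{O(\Lambda)}$. It is
therefore enough to take $\delta_1=e^{-O(\Lambda)}$ sufficiently small, which
requires $O(\Lambda)$ bits.

\subsection{Functions of the Hamiltonian}

\paragraph{The operator $B$}
The vector $z=(H+46E_*)^{-1}v$ is the fixed point of
\[
z\leftarrow(K+46E_*)^{-1}(v-Vz).
\]
This map contracts by a factor $1/46$. After $O(\Lambda)$ steps it gives $Bv$
with an error $O(\delta_1)\|v\|$.

\paragraph{Polynomials in $B$}
If a function is analytic and bounded by $F$ in the Bernstein ellipse with
parameter $\varrho$, its Chebyshev interpolant of degree $n$ has an error of at
most $4F\varrho^{-n}/(\varrho-1)$~\cite[Theorem~8.2]{Tre}. For a function that is
analytic within a distance $d\le1$ of $[0,1]$ we may take $\varrho=1+d$. If $F$
and $1/d$ are at most $e^{O(\Lambda)}$, a degree $n=O(\Lambda/d)$ gives an error
below $\delta_0/4$. The coefficients follow from one FFT. They are $O(1)$ if the
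function is bounded by one on $[0,1]$.

The polynomial is applied by the three-term Chebyshev recursion in $2B-1$. An
error made in one step is propagated over $k$ steps by the Chebyshev polynomial
of the second kind $U_k(2B-1)$, whose norm is at most $k+1$. By induction the
iterates remain bounded by $2\|v\|$ when $n^2\delta_1$ is small. The error of the
result is then $O(n^3\delta_1)\|v\|$.

\paragraph{Steps}
The step \eqref{eq:step} differs from the entire function
$\frac12\erfc(4q(x-a)/\ell)$ by at most $\frac12e^{-q^2}=\delta_0/2$. For
$|{\rm Im}\,x|\le\ell/4$ this function is bounded by $1+qe^{q^2}$. A degree
$O(\Lambda/\ell)$ is thus sufficient, which means $O(\Lambda^2/\ell)$
applications of $V$.

\paragraph{The Fermi function}
The map $\epsilon(x)$ is singular at $x=1$. We replace it by
\[
e_m(x)=45E_*\sum_{i=0}^mx^i-46E_* .
\]
On $[0,\frac12]$ the difference is at most $45E_*2^{-m}$. Since $\chi$ vanishes
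above $\frac12$, a choice $m=O(\Lambda)$ gives
$\|\chi(B)[f_\mu(H)-f_\mu(e_m(B))]\|\le\delta_0$.

Let $d=\min\{t/720,\,1/(2m)\}$, let $z$ be within $d$ of $[0,1]$, and let
$\mu\le3E_*$.
\begin{itemize}
\item Suppose that $|z|\le\frac34$. On this disc $|e_m'|\le720E_*$, so
$|{\rm Im}\,e_m(z)|\le\kT$. The exponential in $f_\mu$ then has a positive real
part.
\item Suppose that $|z|>\frac34$. Then ${\rm Re}\,z\ge\frac12$ and
$|\arg z|\le1/m$, so all powers $z^i$ with $i\le m$ have a positive real part.
Hence ${\rm Re}\,e_m(z)\ge21E_*$, and the exponential has modulus at least
$e^{18}$.
\end{itemize}
In both cases $f_\mu(e_m(z))$ is analytic and bounded by one. Applying
$\chi(B)f_\mu(H)$ with an error $O(\delta_0)$ therefore takes
$O(\Lambda^2/t+\Lambda^3+\Lambda^2/\ell_J)$ applications of $V$.

\subsection{Errors of the expansions}

\paragraph{Dual vectors}
We have $\|S\|\le\Tr S=\sum_\alpha\|\xi_\alpha\|^2=M$. One step of
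\eqref{eq:iter} is thus computed with an error
$O(M\delta_0)(\|\xi_\alpha\|+\|y\|)$. The exact map contracts by $\frac12$, and
$\|y_\alpha\|\le2\|\xi_\alpha\|$. Starting from zero, $O(\Lambda)$ steps give
$y_\alpha$ with an error $O(M\delta_0)\|\xi_\alpha\|$. All operators that we
expand have norm at most one. The sum \eqref{eq:dual} therefore has a trace-norm
error $O(M^2\delta_0)$.

\paragraph{Small matrices}
The matrices $X^*X$ and $X^*BX$ are obtained with errors
$e^{O(\Lambda)}\delta_0$ and are then made Hermitian. The map
$G\mapsto(G+\lambda^2)^{-1/2}$ has Lipschitz constant $O(\lambda^{-3})$ for
$G\ge-\lambda^2/2$. Continue $g$ by constants outside $[0,\frac12]$. On Hermitian
matrices, $g$ then has Lipschitz constant $\Gamma$ in the Frobenius norm. The two
spectral decompositions are computed with backward error $\delta_0$ in
$\Ot(s_J^3)$ operations. Since $s_J$, $1/\lambda$ and $\Gamma$ are all at most
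$e^{O(\Lambda)}$, the pairs \eqref{eq:ritzpairs} have a total trace-norm error
$e^{O(\Lambda)}\delta_0$.

\end{document}
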